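\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\usepackage[round]{natbib}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{assumptiona}{Assumptions a}
\newtheorem*{assumptionb}{Assumption b}
\newtheorem*{assumptionc}{Assumption c}
\newtheorem*{assumptiond}{Assumptions d}
\newtheorem*{assumptione}{Assumption e}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\df}{\mathrm{d}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\calc}{\mathcal{C}}
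\newcommand{\calr}{\mathcal{R}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\bA}{\bm{A}}
\newcommand{\bQ}{\bm{Q}}
\newcommand{\bG}{\bm{G}}
\newcommand{\stp}{\stackrel{P}{\rightarrow}}
\newcommand{\std}{\stackrel{d}{\rightarrow}}
\DeclareMathOperator{\vect}{vec}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}

\title{Moment based estimation for the multivariate\\ COGARCH(1,1) process: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the result of do R\^ego Sousa and Stelzer that the generalized method of moments estimator for the multivariate COGARCH(1,1) process is consistent and asymptotically normal. The volatility and the ``squared'' log-price solve a linear system driven by two orthogonal martingales. One elementary identity, applied once to this system, gives the moments on which the estimator is built. The calculation needs four moments of the driving L\'evy process instead of eight, and no earlier result on the moments of the model. It also corrects a transposition in the known formula for the autocovariance of the squared returns.
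\end{abstract}

\noindent
{\em AMS 2020 Subject Classifications:} primary: 62M05, 62M10, secondary: 60G51, 62F12.\\
{\em Keywords: generalized method of moments, L\'evy process, martingale decomposition, MUCOGARCH process, squared returns}

\section{Introduction}

Asset returns are nearly uncorrelated, while their squares are not. The COGARCH process of \citet{KLM04} reproduces this behavior in continuous time with a single source of noise, and the MUCOGARCH process of \citet{St10} does so for several assets. In the latter model the log-price is $G_t=\int_0^tV_{s-}^{1/2}\,\df L_s$, where $L$ is a L\'evy process in $\R^d$ whose jumps also drive the volatility matrix $V$. The volatility is not observed, so its parameters have to be inferred from the returns
\begin{equation}\label{eq:returns}
\bG_i=G_{i\Delta}-G_{(i-1)\Delta},\qquad i=1,\dots,n,
\end{equation}
over periods of fixed length $\Delta>0$.

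For $d=1$, \citet{HKLZ07} did this by matching moments of the squared returns. The multivariate case is due to \citet{RS}, cited below as [RS] and with the numbering of the arXiv version. Their main result, Theorems~5.2 and~5.5 of [RS], is that the generalized method of moments (GMM) estimator is consistent and asymptotically normal. We know of no other proof. Most of the work lies in finding the second-order structure of $(\bG_i\bG_i^*)_{i\in\N}$ as a function of the parameters, which is Lemma~4.2 of [RS] and fills their appendix. That calculation starts from the moment formulae of \citet{St10}. It integrates by parts three times, uses eighth moments to show that the resulting stochastic integrals are centered, and solves the volatility equation for its noise term by inverting a parameter matrix.

We integrate by parts only for $GG^*$. Once the squared jumps of $G$ are compensated, the pair $(V,GG^*)$ solves a linear system with two orthogonal square integrable martingales as noise. The second moment matrix of the pair then follows from Fubini's theorem. Its three blocks are the variance of $V$, the covariance of $V$ with $GG^*$, and the fourth moments of $G$. About the model itself we take for granted only that it is well defined. Several hypotheses of [RS] become unnecessary (Remark~\ref{re:compare}). We also find that the formulae of [RS] need a correction when $d\ge2$ (Remark~\ref{re:correction} and Example~\ref{ex:counter}).

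The ideas involved have been used before in other settings. Writing squared returns as a linear system with martingale noise is a familiar device for volatility models, see \citet{Ha03} and \citet{MR04}. For the univariate COGARCH process, \citet{BN15} derived linear differential equations for the mixed moments of price and volatility. Closed moment equations are the basis of the theory of polynomial processes, and were put to statistical use by \citet{CKT12} and \citet{KR26}. The passage from the moments to the estimator is the classical minimum distance argument \citep{Han82,NM94}, with the same two limit theorems as in [RS]; we write it out in full. What we add is the shorter moment calculation.

Sections~\ref{se:prelim} and~\ref{se:model} set up the notation and the model. Section~\ref{se:moments} states the moment formulae. Section~\ref{se:gmm} proves consistency and asymptotic normality, and ends with a supplement on identifiability. The moment formulae are proved in Appendix~\ref{se:proofs}.

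\section{Preliminaries}\label{se:prelim}

\subsection{Notation}

The real $d\times d$ matrices form the set $M_d(\R)$, and $\Sy_d$, $\Sy_d^+$, $\Sy_d^{++}$ are the symmetric, positive semidefinite and positive definite ones. A star denotes transposition, $I$ is an identity matrix, and $\cov(X,Z)=\E XZ^*-\E X\,\E Z^*$. With $\otimes$ the Kronecker product and $\vect$ the column stacking operator, we have $\vect(xx^*)=x\otimes x$ and $\vect(AXB^*)=(B\otimes A)\vect(X)$. The commutation matrix $K=K^*\in M_{d^2}(\R)$ is given by $K(x\otimes y)=y\otimes x$; it commutes with every $X\otimes X$. The linear map $\bQ$ on $M_{d^2}(\R)$ rearranges entries according to $\bQ(P)_{(k-1)d+l,(p-1)d+q}=P_{(k-1)d+p,(l-1)d+q}$, so that
\begin{equation}\label{eq:Q}
\bQ\big(\vect(X)\vect(Z)^*\big)=X\otimes Z,\qquad X,Z\in\Sy_d .
\end{equation}

\subsection{L\'evy processes}

Let $L$ be a c\`adl\`ag L\'evy process in $\R^d$ relative to a filtration $(\calf_t)_{t\ge0}$ satisfying the usual conditions. We write $\nu_L$ for its L\'evy measure, $\mu_L$ for its jump measure, $\tilde\mu_L(\df s,\df x)=\mu_L(\df s,\df x)-\df s\,\nu_L(\df x)$, and
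$[L,L]^{\mathfrak d}_t=\int_0^t\!\int xx^*\,\mu_L(\df s,\df x)$.
If $L$ is centered and square integrable, it is the sum of a Brownian motion and $\int_0^t\!\int x\,\tilde\mu_L(\df s,\df x)$.

We use two standard facts, see \citet{Ap09} and \citet{Pr05}. The first is the It\^o isometry. For predictable vector-valued $f$ with $\E\int_0^t\!\int\|f\|^2\,\df\nu_L\,\df s<\infty$ for all $t$, the integral $\int_0^t\!\int f\,\df\tilde\mu_L$ is a square integrable martingale. It is orthogonal to Brownian integrals with square integrable integrands, and for two such $f_1,f_2$,
\begin{equation}\label{eq:isometry}
\E\Big(\int_0^t\!\!\int f_1\,\df\tilde\mu_L\Big)\Big(\int_0^t\!\!\int f_2\,\df\tilde\mu_L\Big)^*=\E\int_0^t\!\!\int f_1f_2^*\,\df\nu_L\,\df s .
\end{equation}
The second is the Burkholder--Davis--Gundy inequality $\E\sup_{s\le t}\|U_s\|^4\le c\,\E\|[U,U]_t\|^2$ for local martingales $U$ in $\R^d$ with $U_0=0$.

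\section{The MUCOGARCH process}\label{se:model}

\begin{definition}[{\citealp[Definition~3.1]{St10}}]
Fix $A,B\in M_d(\R)$, $C\in\Sy_d^{++}$ and an $\calf_0$-measurable $Y_0$ with values in $\Sy_d^+$. The MUCOGARCH process $G$ and its volatility $V=C+Y$ are given by
\begin{align}
\df G_t&=V_{t-}^{1/2}\,\df L_t,\label{eq:G}\\
\df Y_t&=(BY_{t-}+Y_{t-}B^*)\,\df t+AV_{t-}^{1/2}\,\df[L,L]^{\mathfrak d}_t\,V_{t-}^{1/2}A^*.\label{eq:Y}
\end{align}
\end{definition}

Equation~\eqref{eq:Y} has a unique solution in $\Sy_d^+$ \citep[Theorem~3.2]{St10}. Only increments of $G$ are observed, so we take $G_0=0$. We abbreviate
\[
v_t=\vect(V_t),\qquad g_t=\vect(G_tG_t^*),\qquad X_i=\vect(\bG_i\bG_i^*).
\]

\section{Second-order structure of ``squared returns''}\label{se:moments}

We now state the first two moments of $(X_i)_{i\in\N}$. The conditions on $L$ are (a.1)--(a.5) of [RS], with the meaning of $\sigma_W$ and $\sigma_L$ written out.

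\begin{assumptiona}[L\'evy process]\mbox{}
\begin{enumerate}[label=$(a.\arabic*)$,itemsep=0pt]
\item $\E L_1=0$.
\item The Brownian part of $L_1$ has variance $\sigma_WI$ and $\int xx^*\,\nu_L(\df x)=\sigma_LI$, where $\sigma_W\ge0$ and $\sigma_L>0$.
\item $\int x_ix_jx_k\,\nu_L(\df x)=0$ for all $i,j,k$.
\item $\E\|L_1\|^4<\infty$.
\item $\int(x\otimes x)(x\otimes x)^*\,\nu_L(\df x)=\rho_L\big(I+K+\vect(I)\vect(I)^*\big)$ for some $\rho_L>0$.
\end{enumerate}
\end{assumptiona}

Put
\[
\sigma=\sigma_W+\sigma_L,\qquad \bA=A\otimes A,\qquad \calb_0=B\otimes I+I\otimes B,\qquad \calb=\calb_0+\sigma_L\bA,
\]
and define two linear maps on $M_{d^2}(\R)$ by
\[
\calr(P)=\rho_L\big((I+K)\bQ(P)+P\big),\qquad \calc(P)=\calb P+P\calb^*+\bA\calr(P)\bA^*.
\]
In $\vect$ coordinates these maps are the matrices $\calr$ and $\calc$ of [RS].

\begin{assumptionb}[Parameters]
$\calb$ and $\calc$ are invertible.
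\end{assumptionb}

\begin{assumptionc}[Volatility]
$(V_t)_{t\ge0}$ is second-order stationary.
\end{assumptionc}

The result is expressed through
\begin{gather}
m=\calb^{-1}\calb_0\vect(C),\qquad S=-\calc^{-1}\big(\bA\calr(mm^*)\bA^*\big),\qquad R=\calr(S+mm^*),\label{eq:mSR}\\
\Gamma=\sigma S+\bA R,\qquad \Phi_t=\int_0^te^{s\calb}\,\df s=\calb^{-1}(e^{t\calb}-I).\notag
\end{gather}
Given the formula for $R$, the formula for $S$ is equivalent to
\begin{equation}\label{eq:lyap}
\calb S+S\calb^*+\bA R\bA^*=0 .
\end{equation}

\begin{lemma}\label{le:moments}
Under Assumptions \textbf{a}, \textbf{b} and \textbf{c} we have $\E v_0=m$, $\var(v_0)=S$ and, for all $i,h\ge1$,
\begin{align}
\E X_i&=\sigma\Delta\,m,\label{eq:mean}\\
\E X_iX_i^*&=\Delta\,R+D+D^*+(I+K)\bQ(D^*)(I+K),\label{eq:second}\\
\cov(X_{i+h},X_i)&=\sigma\,e^{(h-1)\Delta\calb}\,\Phi_\Delta^2\,\Gamma,\label{eq:acov}
\end{align}
where $D=\frac12\sigma^2\Delta^2mm^*+\sigma\calb^{-1}(\Phi_\Delta-\Delta I)\Gamma$.
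\end{lemma}

The proof is in Appendix~\ref{se:proofs}. The rest of this section compares the lemma with [RS] and is not used later.

\begin{remark}\label{re:correction}
In our notation, Lemma~4.2 of [RS] gives the autocovariance as
\begin{equation}\label{eq:printed}
\sigma\,e^{(h-1)\Delta\calb}\,\Phi_\Delta\,S\,\Phi_\Delta^*\big(\sigma I-2\calb^*(\bA^*)^{-1}\big).
\end{equation}
For invertible $A$, equation \eqref{eq:lyap} shows that $\Gamma=\sigma S-(\calb S+S\calb^*)(\bA^*)^{-1}$. Hence \eqref{eq:printed} equals \eqref{eq:acov} if $\calb S=S\calb^*$, for instance if $d=1$. In that case the formulae for $\E X_iX_i^*$ agree as well, once a misprinted ``$\times$'' in [RS] is read as ``$+$''. The difference in general comes from the proof of their Lemma~A.1, where $\cov(v_s,v_\Delta)$ for $s\le\Delta$ is taken to be $e^{(\Delta-s)\calb}S$ instead of the transpose of this matrix.
\end{remark}

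\begin{example}\label{ex:counter}
Let $d=2$ and let $L$ be compound Poisson with rate $1$ and standard normal jumps, so that $\sigma=\sigma_L=\rho_L=1$. Take $A=aI$, $C=I$ and $B=\mathrm{diag}(b_1,b_2)$ with $b_2<b_1<0$. By \citet[Theorem~4.5 and Remark~4.6]{St10}, a stationary volatility with finite fourth moment exists if $\int((1+a^2\|x\|_2^2)^4-1)\,\nu_L(\df x)<-8b_1$. For small $a>0$ this holds, and the eigenvalues of $\calb$ and $\calc$ have negative real parts. All hypotheses of Lemma~4.2 of [RS] are then met.

The matrix $\calb$ is diagonal, with first entry $\beta_1=2b_1+a^2$ and last entry $\beta_2=2b_2+a^2$. By \eqref{eq:lyap}, $(\beta_1+\beta_2)S_{14}=-a^4R_{14}$. Since $R_{14}=\E(V_{0,11}V_{0,22}+2V_{0,12}^2)>0$, we get $S_{14}\ne0$. Divide the $(1,4)$ entries of \eqref{eq:acov} and \eqref{eq:printed} by $\Delta^2$ and let $\Delta\downarrow0$. The limits are $S_{14}(1-(\beta_1+\beta_2)/a^2)$ and $S_{14}(1-2\beta_2/a^2)$. They differ, so \eqref{eq:printed} is not the autocovariance for small $\Delta$.
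\end{example}

\section{Moment based estimation of the MUCOGARCH process}\label{se:gmm}

Now let $(A,B,C)=(A_\theta,B_\theta,C_\theta)$ with $\theta\in\Theta\subset\R^q$, and let the returns \eqref{eq:returns} be generated under $\theta_0\in\Theta$. As in [RS], the constants $\sigma_W$, $\sigma_L$ and $\rho_L$ are known. Assumption~\textbf{b} is understood to hold for all $\theta\in\Theta$, while Assumption~\textbf{c} is needed only at $\theta_0$.

\subsection{The GMM estimator}

Fix a maximal lag $r$. The empirical moments are
\[
\hat k_n=\frac1n\sum_{i=1}^{n-r}Z_i,\qquad Z_i=\big(X_i^*,\ \vect(X_iX_i^*)^*,\ \dots,\ \vect(X_iX_{i+r}^*)^*\big)^*.
\]
Let $k(\theta)$ be the expression for $\E Z_1$ obtained from \eqref{eq:mean}--\eqref{eq:acov} with parameters $(A_\theta,B_\theta,C_\theta)$. By Lemma~\ref{le:moments}, $k(\theta)=\E_\theta Z_1$ whenever Assumption~\textbf{c} holds at $\theta$, and this expectation is how [RS] define the model moments. The GMM estimator $\hat\theta_n$ is any measurable minimizer over $\Theta$ of
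\begin{equation}\label{eq:criterion}
\big(\hat k_n-k(\theta)\big)^*\,\Omega_n\,\big(\hat k_n-k(\theta)\big).
\end{equation}
The weight matrices $\Omega_n$ are positive definite and may depend on the data. We assume $\Omega_n\stp\Omega$ for a constant positive definite $\Omega$.

\subsection{Asymptotic properties}\label{se:asymptotics}

\begin{assumptiond}[Parameter space and returns]\mbox{}
\begin{enumerate}[label=$(d.\arabic*)$,itemsep=0pt]
\item $\Theta$ is compact.
\item $\theta_0$ is an interior point of $\Theta$.
\item $k$ is injective on $\Theta$.
\item $\theta\mapsto(A_\theta,B_\theta,C_\theta)$ is of class $C^1$.
\item The returns are strictly stationary, with exponentially decaying $\alpha$-mixing coefficients.
\end{enumerate}
\end{assumptiond}

\begin{assumptione}[Moments]
$\E\|\bG_1\|^{8+\delta}<\infty$ for some $\delta>0$.
\end{assumptione}

The formulae of Lemma~\ref{le:moments} are built from $(A,B,C)$ by linear maps, products, the inversion of $\calb$ and $\calc$, and the matrix exponential. All these operations are analytic. Under \textbf{b} and $(d.4)$, the map $k$ is therefore of class $C^1$.

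\begin{theorem}[Consistency]\label{th:consistency}
Under Assumptions \textbf{a}, \textbf{b}, \textbf{c}, $(d.1)$ and $(d.3)$--$(d.5)$, we have $\hat\theta_n\stp\theta_0$. The convergence is almost sure if $\Omega_n\to\Omega$ almost surely.
\end{theorem}

\begin{proof}
A stationary $\alpha$-mixing sequence is ergodic, and $Z_1$ is integrable with mean $k(\theta_0)$ by Lemma~\ref{le:moments}. Birkhoff's theorem gives $\hat k_n\to k(\theta_0)$ almost surely. In the norm $\|x\|_n=(x^*\Omega_nx)^{1/2}$, the minimizing property of $\hat\theta_n$ yields
\[
\|k(\hat\theta_n)-k(\theta_0)\|_n\le\|k(\hat\theta_n)-\hat k_n\|_n+\|\hat k_n-k(\theta_0)\|_n\le2\,\|\hat k_n-k(\theta_0)\|_n .
\]
Since $\Omega$ is positive definite, $k(\hat\theta_n)\to k(\theta_0)$ in the same sense in which $\Omega_n\to\Omega$. The claim follows, because a continuous injection on a compact set has a continuous inverse.
\end{proof}

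\begin{theorem}[Asymptotic normality]\label{th:normality}
Let Assumptions \textbf{a}--\textbf{e} hold. Write $\nabla k$ for the Jacobian matrix of $k$, and suppose that $\mathcal J=\nabla k(\theta_0)^*\,\Omega\,\nabla k(\theta_0)$ is invertible. Then the series
\[
\Sigma=\var(Z_1)+\sum_{i=1}^\infty\big(\cov(Z_1,Z_{1+i})+\cov(Z_{1+i},Z_1)\big)
\]
converges and, with $\mathcal I=\nabla k(\theta_0)^*\,\Omega\Sigma\Omega\,\nabla k(\theta_0)$,
\[
\sqrt n\,(\hat\theta_n-\theta_0)\std\mathcal N\big(0,\ \mathcal J^{-1}\mathcal I\mathcal J^{-1}\big).
\]
\end{theorem}

\begin{proof}
We use the following central limit theorem \citep[Theorem~18.5.3]{IL71}. Let $(\zeta_i)$ be a centered stationary real sequence with $\E|\zeta_1|^{2+\epsilon}<\infty$ and $\sum_j\alpha(j)^{\epsilon/(2+\epsilon)}<\infty$ for some $\epsilon>0$. Then $s^2=\E\zeta_1^2+2\sum_{i\ge1}\E\zeta_1\zeta_{1+i}$ converges and $n^{-1/2}\sum_{i\le n}\zeta_i\std\mathcal N(0,s^2)$. (If $s=0$, this holds because the variance of the normalized sum tends to $s^2$.)

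Take $\zeta_i=\lambda^*(Z_i-k(\theta_0))$ for a fixed vector $\lambda$, and $\epsilon=\delta/4$. The moment condition follows from \textbf{e} by H\"older's inequality. The mixing condition follows from $(d.5)$, as $Z_i$ is a function of $\bG_i,\dots,\bG_{i+r}$. Since $r$ is fixed, the Cram\'er--Wold device gives
\begin{equation}\label{eq:clt}
\sqrt n\,\big(\hat k_n-k(\theta_0)\big)\std\mathcal N(0,\Sigma).
\end{equation}

Fix an open ball in $\Theta$ centered at $\theta_0$. By Theorem~\ref{th:consistency} it contains $\hat\theta_n$ with probability tending to one. On this event the gradient of \eqref{eq:criterion} vanishes at $\hat\theta_n$, and $k(\hat\theta_n)-k(\theta_0)=P_n(\hat\theta_n-\theta_0)$ with $P_n=\int_0^1\nabla k(\theta_0+s(\hat\theta_n-\theta_0))\,\df s$. Therefore
\[
\nabla k(\hat\theta_n)^*\,\Omega_nP_n\,\sqrt n\,(\hat\theta_n-\theta_0)=\nabla k(\hat\theta_n)^*\,\Omega_n\,\sqrt n\,\big(\hat k_n-k(\theta_0)\big).
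\]
Both $P_n$ and $\nabla k(\hat\theta_n)$ tend to $\nabla k(\theta_0)$ in probability, so the matrix on the left tends to $\mathcal J$. Now apply \eqref{eq:clt} and Slutsky's lemma.
\end{proof}

\begin{remark}\label{re:compare}
These two theorems contain Theorems~5.2 and~5.5 of [RS]. The invertibility of $\mathcal J$ is implicit there, since $\mathcal J^{-1}$ occurs in the statement. The following hypotheses of [RS] were not used: $\E\|L_1\|^8<\infty$, $\E\|Y_0\|^4<\infty$, the invertibility of $A$, and the positive definiteness of $\Sigma$. Dropping the last one matters, because for $d\ge2$ the vector $Z_1$ has repeated coordinates and $\Sigma$ is singular. We also need no distinction between L\'evy processes of finite and infinite variation.
\end{remark}

\subsection{Sufficient conditions for identifiability}\label{se:ident}

This subsection is a supplement and plays no part in the proofs above. Sections~5.3--5.5 of [RS] give criteria for checking the hypotheses of their theorems. The criteria for stationarity and mixing rest on \citet{SV17} and are not affected by Remark~\ref{re:correction}. The conditions (f.5) and (f.6) in their criterion for $(d.3)$, however, are tailored to the factors of \eqref{eq:printed}, and we do not claim that criterion, or the corollaries drawn from it, as printed. Here is its counterpart for \eqref{eq:acov}, which also gives the invertibility of $\mathcal J$. The normalization (i), the use of the matrix logarithm and the recovery of $C$ are taken from [RS]. Put $\V=\vect(\Sy_d)$; this subspace is invariant under $\bA$ and $\calb$.

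\begin{proposition}\label{pr:ident}
Let $d,r\ge2$, let \textbf{b} hold, and let $\theta\mapsto(A_\theta,B_\theta,C_\theta)$ be linear and injective. Fix indices $j\ne l$ and suppose that for every $\theta\in\Theta$:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $A_{jl}>0$, $A_{jl}\ne A_{lj}$ and $B_{jl}=B_{lj}$;
\item the eigenvalues of $B$ have negative real parts, and those of $\Delta\calb$ have imaginary parts in $(-\pi,\pi)$;
\item $\Gamma$ maps $\V$ onto $\V$.
\end{enumerate}
Then $k$ is injective, and $\mathcal J$ is invertible for every interior point $\theta_0$.
\end{proposition}

\begin{proof}
Let $\Lambda_h$ be the restriction to $\V$ of the right-hand side of \eqref{eq:acov}. By (ii) and (iii), $\Lambda_1$ is invertible and $\Delta\calb|_\V$ is the principal logarithm of $\Lambda_2\Lambda_1^{-1}$. With \eqref{eq:mean}, this shows that $(m,\calb|_\V)$ is a smooth function of $k(\theta)$.

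We prove both claims at once. If $k(\theta_1)=k(\theta_2)$, put $\eta=\theta_1-\theta_2$ and $\bar A=(A_{\theta_1}+A_{\theta_2})/2$. If $\nabla k(\theta_0)\eta=0$, put $\bar A=A_{\theta_0}$. Let $(A',B',C')$ be the image of $\eta$ under the parametrization. We have to show that it is zero. The difference, respectively the derivative, of $\calb|_\V$ vanishes, and in both cases this reads
\begin{equation}\label{eq:linearised}
B'X+XB'^*+\sigma_L\big(A'X\bar A^*+\bar AXA'^*\big)=0,\qquad X\in\Sy_d .
\end{equation}
Take $X=yy^*$ and evaluate the quadratic form of the left-hand side at $x=Ty$, with $T$ skew-symmetric. As $x^*y=0$, we obtain $(x^*A'y)(x^*\bar Ay)=0$. Both factors are polynomials in $(T,y)$, so one of them vanishes identically. For $y\ne0$, every $x\perp y$ has the form $Ty$. Since $\bar A_{jl}>0$, it is the first factor that vanishes. Thus $A'y\in\R y$ for all $y$, that is, $A'=cI$ for some $c\in\R$.

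Now \eqref{eq:linearised} becomes $FX+XF^*=0$ with $F=B'+c\sigma_L\bar A$, and the choices $X=yy^*$ give $F=0$. By (i), $0=F_{jl}-F_{lj}=c\sigma_L(\bar A_{jl}-\bar A_{lj})$. The last factor is non-zero, because $\bar A$ has the same off-diagonal entries as $A_{\theta_1}$, respectively $A_{\theta_0}$. Hence $c=0$ and $A'=B'=0$. Finally, $\calb_0$ is invertible by (ii), and $\vect(C)=\calb_0^{-1}\calb m$ gives $C'=0$.
\end{proof}

Under Assumption~\textbf{c} the columns of $\Gamma$ lie in $\V$, so (iii) asks that one explicit determinant be non-zero. This is the case when the jumps have a weak effect on the volatility. Indeed, let $B$ be as in (ii), and replace an invertible $A$ by $\varepsilon A$. As $\varepsilon\to0$ we have $m\to\vect(C)$ and $S=O(\varepsilon^4)$. So $\varepsilon^{-2}\Gamma$ tends to $\rho_L\bA\big((I+K)(C\otimes C)+\vect(C)\vect(C)^*\big)$, which is invertible on $\V$.

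\appendix

\section{Proofs}\label{se:proofs}

\subsection{Auxiliary results}

The first lemma is the expectation of It\^o's product formula. Proving it without stochastic integrals is what keeps the calculation in $L^2$.

\begin{lemma}\label{le:identity}
Let $\xi_t=\xi_0+\int_0^ta_s\,\df s+W_t$ be a vector-valued process. Suppose that $\xi_0\in L^2$ is $\calf_0$-measurable, that $a$ is adapted and c\`adl\`ag with $\E\|a_s\|^2$ locally bounded, and that $W$ is a square integrable martingale with $W_0=0$. Then
\[
\E\xi_t\xi_t^*=\E\xi_0\xi_0^*+\int_0^t\E\big(a_s\xi_s^*+\xi_sa_s^*\big)\,\df s+\E W_tW_t^* .
\]
\end{lemma}

\begin{proof}
The process $U=\xi-W$ has absolutely continuous paths, so
$U_tU_t^*=\xi_0\xi_0^*+\int_0^t(a_sU_s^*+U_sa_s^*)\,\df s$.
Fubini's theorem and the martingale property give $\E U_tW_t^*=\int_0^t\E a_sW_s^*\,\df s$. Insert these in the expansion of $\E(U_t+W_t)(U_t+W_t)^*$.
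\end{proof}

The second lemma provides the linear system.

\begin{lemma}\label{le:system}
Under Assumptions \textbf{a} and \textbf{c} there are square integrable martingales $N$ and $M$, both starting at zero, such that
\begin{equation}\label{eq:system}
\df v_t=\big(\calb v_t-\calb_0\vect(C)\big)\,\df t+\bA\,\df N_t,\qquad \df g_t=\sigma v_t\,\df t+\df N_t+\df M_t .
\end{equation}
With $D_t=\sigma\int_0^t\E v_sg_s^*\,\df s$, they satisfy
\begin{equation}\label{eq:brackets}
\E N_tN_t^*=t\,\calr(\E v_0v_0^*),\qquad \E N_tM_t^*=0,\qquad \E M_tM_t^*=(I+K)\bQ(D_t^*)(I+K).
\end{equation}
\end{lemma}

\begin{proof}
Define
\[
N_t=\int_0^t\!\!\int\big(V_{s-}^{1/2}x\big)\otimes\big(V_{s-}^{1/2}x\big)\,\tilde\mu_L(\df s,\df x),\qquad
M_t=(I+K)\int_0^t\big(G_{s-}\otimes V_{s-}^{1/2}\big)\,\df L_s .
\]
Since $\E\|V_s\|^2$ is bounded and $\int\|x\|^4\,\nu_L(\df x)<\infty$, the process $N$ is a square integrable martingale. By $(a.2)$,
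\[
\vect\Big(\int_0^tV_{s-}^{1/2}\,\df[L,L]^{\mathfrak d}_s\,V_{s-}^{1/2}\Big)=\sigma_L\int_0^tv_s\,\df s+N_t,\qquad
\vect([G,G]_t)=\sigma\int_0^tv_s\,\df s+N_t .
\]
The first identity turns \eqref{eq:Y} into the equation for $v$. The second gives the equation for $g$, because $g=M+\vect([G,G])$ by integration by parts. It also shows that $[G,G]_t\in L^2$, so $\E\sup_{s\le t}\|G_s\|^4<\infty$ by the Burkholder--Davis--Gundy inequality. Hence $\E(\|G_s\|^2\|V_s\|)$ is locally bounded, and $M$ is a square integrable martingale.

The three formulae \eqref{eq:brackets} are instances of the It\^o isometry. By \eqref{eq:isometry} and $(a.5)$, and by $\var(L_1)=\sigma I$, respectively,
\begin{align*}
\E N_tN_t^*&=\rho_L\int_0^t\E\big((I+K)(V_s\otimes V_s)+v_sv_s^*\big)\,\df s,\\
\E M_tM_t^*&=\sigma\,(I+K)\int_0^t\E\big((G_sG_s^*)\otimes V_s\big)\,\df s\,(I+K).
\end{align*}
Here $V_s\otimes V_s=\bQ(v_sv_s^*)$ and $(G_sG_s^*)\otimes V_s=\bQ(g_sv_s^*)$ by \eqref{eq:Q}, which gives the first and the third formula. Finally, $N$ is orthogonal to the Brownian part of $M$. The integrands of $N$ and $M$ with respect to $\tilde\mu_L$ are quadratic and linear in $x$. Their product in \eqref{eq:isometry} thus consists of cubic forms in $x$, whose $\nu_L$-integrals vanish by $(a.3)$.
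\end{proof}

\subsection{Proof of Lemma~\ref{le:moments}}

Assumptions \textbf{a} and \textbf{c} are unaffected by moving the time origin to $(i-1)\Delta$. So we may take $i=1$, and then $X_1=g_\Delta$. In this proof we let $m=\E v_0$, $S=\var(v_0)$ and $R=\calr(S+mm^*)$, and we verify \eqref{eq:mSR} along the way.

\emph{Means.} Taking expectations in \eqref{eq:system} gives $\calb m=\calb_0\vect(C)$ and $\E g_t=\sigma tm$. This proves the formula for $m$ and \eqref{eq:mean}. With $u_t=v_t-m$, the system becomes
\begin{equation}\label{eq:centered}
\df\begin{pmatrix}u_t\\ g_t\end{pmatrix}=\begin{pmatrix}\calb u_t\\ \sigma v_t\end{pmatrix}\df t+\df\begin{pmatrix}\bA N_t\\ N_t+M_t\end{pmatrix},\qquad g_0=0 .
\end{equation}

\emph{Second moments.} Put $H_t=\E u_tg_t^*$ and apply Lemma~\ref{le:identity} to \eqref{eq:centered}. By \eqref{eq:brackets}, the upper left, upper right and lower right blocks are
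\begin{align*}
S&=S+t\,(\calb S+S\calb^*)+t\,\bA R\bA^*,\\
H_t&=\int_0^t(\calb H_s+\sigma S)\,\df s+t\,\bA R,\\
\E g_tg_t^*&=D_t+D_t^*+tR+(I+K)\bQ(D_t^*)(I+K).
\end{align*}
The first line is \eqref{eq:lyap}, which proves the formula for $S$. The second says that $\frac{\df}{\df t}H_t=\calb H_t+\Gamma$ and $H_0=0$, so $H_t=\Phi_t\Gamma$. Consequently
\[
D_\Delta=\sigma\int_0^\Delta\big(H_s+m\,\E g_s^*\big)\,\df s=\sigma\int_0^\Delta\big(\Phi_s\Gamma+\sigma s\,mm^*\big)\,\df s=D,
\]
and the third line at $t=\Delta$ is \eqref{eq:second}.

\emph{Positive lags.} Increments of $N$ after time $\Delta$ are orthogonal to $X_1$. By \eqref{eq:centered}, the function $f(t)=\cov(v_t,X_1)=\E u_tX_1^*$ therefore satisfies $f(t)=H_\Delta+\int_\Delta^t\calb f(s)\,\df s$ for $t\ge\Delta$. Hence $f(t)=e^{(t-\Delta)\calb}\Phi_\Delta\Gamma$. The equation for $g$, with the time origin moved to $h\Delta$, shows that $X_{1+h}-\sigma\int_{h\Delta}^{(h+1)\Delta}v_t\,\df t$ has conditional mean zero given $\calf_{h\Delta}$. It follows that
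\[
\cov(X_{1+h},X_1)=\sigma\int_{h\Delta}^{(h+1)\Delta}f(t)\,\df t=\sigma\,e^{(h-1)\Delta\calb}\,\Phi_\Delta^2\,\Gamma,
\]
which is \eqref{eq:acov}.\qed

\end{document}
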